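\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hex}{(30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle}

\begin{document}

\title{The flux gap of Kitaev's honeycomb model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least energy needed to create vortices in the isotropic Kitaev honeycomb model. By Lieb's flux phase theorem this energy is non-negative in the thermodynamic limit, but the theorem gives neither its value nor the configurations that attain it. The main new ingredient is a sharp form of Lieb's inequality. By iterating reflections in the three directions of the lattice, we show that among all non-empty vortex configurations only two pairs can be optimal, at any temperature.

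To compare the two pairs, we express their perturbation determinants in terms of complete elliptic integrals, and integrate them with a quadrature rule whose error is controlled by eigenvalue interlacing.

We obtain that the flux gap on a large torus converges to an explicit integral, numerically $0.2265$ in units of the coupling, and that it is attained only by two vortices on second-neighbour hexagons. In particular, it is strictly smaller than the energy $0.263$ of two adjacent vortices, which is usually called the vison gap.
\end{abstract}

\section{Introduction}

Kitaev's honeycomb model \cite{Kitaev} is a system of spins $\frac12$ placed on the sites of the honeycomb lattice. The edges come in three types $j=1,2,3$ according to their direction, and at the isotropic point the Hamiltonian is
\begin{equation}\label{spin H}
\mathsf{H}=-\sum_{j=1}^{3}\ \sum_{\{a,b\}\text{ of type }j}\sigma_a^{j}\sigma_b^{j},
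\end{equation}
where $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices. Each hexagon carries a conserved quantity with values $\pm1$, and a hexagon where it equals $-1$ is called a \emph{vortex} (or a flux, or a vison). Once the vortices are fixed, the model reduces to free fermions. It follows from a theorem of Lieb \cite{Lieb} that the lowest fermionic energy is reached when there is no vortex.

In this work, we study the \emph{flux gap}, that is, the distance from the bottom of the vortex-free spectrum to the lowest level with at least one vortex. Below this energy the model consists of gapless Majorana fermions only. Finding the flux gap is a minimization problem over all vortex configurations. Their number is exponential in the volume, and since the fermions are gapless, the vortices interact through long-range many-body forces.

The energy of any given small configuration can be computed. Two adjacent vortices cost about $0.263$ \cite{PCT}, and this number is commonly referred to as the vison gap. Such a computation only gives an upper bound for the flux gap. Lower bounds for related models have been obtained from chessboard estimates \cite{GP,BGP1,BGP2}, but they do not identify the lowest excitation. To our knowledge, neither the value of the flux gap nor the minimizing configurations had been rigorously determined.

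We solve this problem for the Hamiltonian \eqref{spin H}. The minimizers are the pairs shown in Figure \ref{fig: pairs} (right), and the flux gap is about $0.2265$, see Theorem \ref{thm: main}. The proof has three steps.
\begin{enumerate}
\item We write the energy as an integral, over a frequency $\omega$, of the logarithm of a determinant. For each $\omega$, we prove that every non-empty configuration other than an adjacent pair costs at least as much as a second-neighbour pair (Theorem \ref{thm: sharp}).
\item For these two pairs, we reduce the determinant to two periods of an elliptic curve. Neither pair is cheaper at all frequencies, so we compare the integrals (Propositions \ref{prop: elliptic} and \ref{prop: numbers}).
\item We transfer the result from the plane to the spin model on a large torus.
\end{enumerate}
The first step carries the main idea. A chessboard estimate spreads a defect over the whole lattice, and in doing so replaces it with a periodic configuration. We instead reflect only the outermost row of vortices. Two such reflections, in different directions, turn any configuration into a second-neighbour pair, and this pair is left unchanged by the procedure. This is why the resulting bound is sharp.

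\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.42]
\foreach \m/\n in {1/1,2/1} \fill[gray!40,shift={({1.732*(\m+\n/2)},{1.5*\n})}] \hex;
\foreach \m/\n in {1/0,2/0,3/0,0/1,1/1,2/1,3/1,0/2,1/2,2/2} \draw[shift={({1.732*(\m+\n/2)},{1.5*\n})}] \hex;
\draw[red,line width=0.7mm] (3.464,1)--(3.464,2);
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=0.42]
\foreach \m/\n in {2/0,1/2} \fill[gray!40,shift={({1.732*(\m+\n/2)},{1.5*\n})}] \hex;
\foreach \m/\n in {1/0,2/0,3/0,0/1,1/1,2/1,3/1,0/2,1/2,2/2} \draw[shift={({1.732*(\m+\n/2)},{1.5*\n})}] \hex;
\draw[red,line width=0.7mm] (2.598,2.5)--(3.464,2);
\draw[red,line width=0.7mm] (2.598,0.5)--(3.464,1);
\draw[dashed] (-0.6,1.5)--(7.5,1.5);
\end{tikzpicture}
\caption{\label{fig: pairs}An adjacent pair (left) and a second-neighbour pair (right). They are created by changing the sign of the red edges. The dashed line is a wall.}
\end{figure}

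\paragraph*{Related works.} The flux phase problem was studied by Lieb and Loss \cite{LL}, who already used determinants to compare fluxes. It was solved at half filling by Lieb \cite{Lieb} by means of reflection positivity, and the proof was simplified by Macris and Nachtergaele \cite{MN}. Lemma \ref{lem: RP} below is the free fermion case of their inequality, at a fixed frequency. The device of choosing a minimizer with as few defects as possible, used in Lemma \ref{lem: Lieb}, goes back to \cite{DLS,MN}. Goller and Porta \cite{GP} combined Lieb's argument with the chessboard estimate \cite{FILS} to show that, on the square lattice, flux defects cost an energy proportional to their number. This was developed further in \cite{BGP1,BGP2}.

For the honeycomb model, Kitaev \cite[Appendix A]{Kitaev} estimated the energy of an isolated vortex as $0.1536$ by diagonalizing finite systems, and reported attractive interaction energies of about $-0.04$ and $-0.07$ for two short-range configurations. These numbers already suggest that the adjacent pair is not optimal, and we do not claim that numerical observation as new. Vortex interactions were also studied numerically in \cite{FPB}. Panigrahi, Coleman and Tsvelik \cite{PCT} computed the energy of the adjacent pair from a scattering phase shift, see also \cite{SP}; our formula \eqref{F1} is a version of their result. A spin operator creates an adjacent pair, so it is this energy, and not the flux gap, that gives the threshold of the dynamical spin structure factor \cite{BMS,KKCM}. Finally, the fermion parity constraint on the torus was made explicit by Pedrocchi, Chesi and Loss \cite{PCL}. They found that it can make vortex energies negative for systems of several hundred spins, so a statement about the flux gap can only be expected for large systems.

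\section{Model and background}\label{sec: model}

\subsection{Definition of the model}
We regard $\Lambda=\{x\in\mathbb{Z}^3:x_1+x_2+x_3=0\}$ as a triangular lattice in the plane $x_1+x_2+x_3=0$. A \emph{wall of type $j$} is a line $\{x_j=r\}$ with $r\in\mathbb{Z}$. The walls cut the plane into triangles. The \emph{sites} of the honeycomb lattice are the centers of these triangles, and its \emph{edges} join adjacent triangles. Each edge crosses exactly one wall and has the type of that wall. The hexagonal \emph{faces} are identified with their centers, the points of $\Lambda$. We write $\Gamma_a=\pm1$ for the sublattice of the site $a$.

Let $v_1=(2,-1,-1)$, $v_2=(-1,2,-1)$ and $v_3=(-1,-1,2)$. The reflection in the wall $\{x_j=r\}$ is
\[
\theta x=x-(x_j-r)v_j,
\]
and it is a symmetry of the honeycomb lattice. The distance between two faces is
\[
d(x,y)=\max_j|x_j-y_j|=\tfrac12\sum_j|x_j-y_j|.
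\]
We call $\{x,y\}$ an \emph{adjacent pair} if $d(x,y)=1$, and a \emph{second-neighbour pair} if $x-y=\pm v_j$ for some $j$.

For $L\geq4$, let $\TT_L$ be the quotient of the honeycomb lattice by the orthogonal translations $Le$ and $Lv_1$, where $e=(0,1,-1)$. This torus has $4L^2$ sites and $2L^2$ faces, and its non-contractible closed walks have at least $2L$ steps. We consider \eqref{spin H} on $\TT_L$. For a face $x$, let $W_x=\prod_{a\in\partial x}\sigma_a^{j(a)}$, where $j(a)$ is the type of the edge at $a$ that does not belong to $\partial x$. These operators commute with each other and with $\mathsf{H}$. For a set $V$ of faces of even cardinality, let $e_L(V)$ be the lowest eigenvalue of $\mathsf{H}$ on the subspace where $W_x=-1$ for $x\in V$ and $W_x=1$ for $x\notin V$. (For $|V|$ odd this subspace is trivial.) The flux gap is
\begin{equation}\label{def gap}
\Delta_L=\min_{V\neq\emptyset}e_L(V)-e_L(\emptyset).
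\end{equation}

\subsection{Kitaev's solution}
A \emph{field} $u$ assigns a sign $u_{ab}=u_{ba}\in\{\pm1\}$ to each edge. Its vortex set $V(u)$ consists of the faces around which the product of $u$ is $-1$. A \emph{gauge transformation} replaces $u_{ab}$ by $\epsilon_au_{ab}\epsilon_b$, with $\epsilon_a=\pm1$. Let $H_u$ be the symmetric matrix with entries $u_{ab}$ on the edges and $0$ elsewhere. We have $\|H_u\|\leq3$ and $\Gamma H_u\Gamma=-H_u$. On $\TT_L$, the eigenvalues of $H_u$ are $\pm s_m(u)$, where $0\leq s_1(u)\leq\dots\leq s_{2L^2}(u)$ are the singular values of the block of $H_u$ that connects the two sublattices. We define
\[
\cE(u)=-\sum_ms_m(u),\qquad D_\omega(u)=|\det(H_u+i\omega)|=\prod_m\big(\omega^2+s_m(u)^2\big),\quad\omega>0.
\]
These quantities are gauge invariant.

\begin{proposition}[from \cite{Kitaev,PCL}]\label{prop: Kitaev}
The spin Hilbert space on $\TT_L$ is a direct sum of $\mathsf{H}$-invariant subspaces indexed by the gauge classes of fields. On the subspace of $u$, we have $W_x=-1$ if $x\in V(u)$ and $W_x=1$ otherwise, and the eigenvalues of $\mathsf{H}$ are the numbers $\sum_m(2n_m-1)s_m(u)$, where $n_m\in\{0,1\}$ and $\sum_mn_m$ has a prescribed parity that depends on $u$. In particular, the lowest of them is $\cE(u)$ or $\cE(u)+2s_1(u)$.
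\end{proposition}

\subsection{Vortex energies in the plane}
A subset of $\Lambda$ is called \emph{even} if it is finite and of even cardinality. Given an even set $V$, we join its elements in pairs by dual paths and change the sign of the edges crossed. This gives a field $u$ on the infinite lattice with $V(u)=V$, which differs from $1$ on finitely many edges. Let $H_0$ be the adjacency operator of the infinite lattice, and define
\begin{equation}\label{def F}
F_\omega(V)=-\log\big|\det\big(I+(H_0+i\omega)^{-1}(H_u-H_0)\big)\big|,\qquad E(V)=\frac1\pi\int_0^\infty F_\omega(V)\,d\omega.
\end{equation}
We show in Section \ref{sec: walks} that these quantities are finite, depend only on $V$, and are invariant under the symmetries of the lattice. We write $F_1(\omega)$ and $E_1$ for their values on an adjacent pair, and $F_2(\omega)$ and $E_2$ for their values on a second-neighbour pair.

\section{Statement of results}\label{sec: results}

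\subsection{A sharp form of Lieb's inequality}
In our notation, Lieb's inequality reads $F_\omega(V)\geq0$. Our first result gives the best possible lower bound once the empty set and the adjacent pairs are put aside.

\begin{theorem}\label{thm: sharp}
Let $V$ be a non-empty even set which is not an adjacent pair. Then
\begin{equation}\label{sharp}
F_\omega(V)\geq F_2(\omega)\qquad\text{for all }\omega>0.
\end{equation}
Moreover, there is an absolute constant $\omega_*$ such that, if $V$ is not a second-neighbour pair either, then
\begin{equation}\label{strict}
F_\omega(V)\geq F_2(\omega)+\omega^{-14}\qquad\text{for all }\omega\geq\omega_*.
\end{equation}
\end{theorem}

\subsection{The two pairs}
Let $\mathbf{K}$ and $\mathbf{E}$ be the complete elliptic integrals of the first and second kind. For $\omega>0$, we set
\[
t=\omega^2,\qquad R=\sqrt{(t+1)^3(t+9)},\qquad k^2=\frac12-\frac{t^2+6t-3}{2R}\in(0,1),
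\]
and
\begin{equation}\label{gpq}
g=\frac{2\mathbf{K}(k)}{\pi\sqrt R},\qquad p=\frac{1-tg}{3},\qquad q=\frac{\sqrt R}{2\pi}\big(\mathbf{E}(k)-(1-k^2)\mathbf{K}(k)\big).
\end{equation}

\begin{proposition}\label{prop: elliptic}
For $\omega>0$, we have
\begin{align}
F_1(\omega)&=-\log\big((1-2p)^2+4tg^2\big),\label{F1}\\
F_2(\omega)&=-2\log|Z(\omega)|,\label{F2}
\end{align}
where $Z(\omega)=\big(1-2p+i\omega(g-p)\big)^2+4(q-i\omega g)(p+i\omega g)$.
\end{proposition}

\begin{proposition}\label{prop: numbers}
We have $0.22<E_2<0.24$ and $E_1>0.25$.
\end{proposition}

Numerical integration of \eqref{F1}--\eqref{F2} gives $E_1\approx0.263$, in agreement with \cite{PCT}, and $E_2\approx0.2265$. Only the bounds of Proposition \ref{prop: numbers} are used below.

\subsection{The flux gap}
We can now state our main result.

\begin{theorem}\label{thm: main}
For the Hamiltonian \eqref{spin H} on $\TT_L$, the following holds.
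\begin{itemize}
\item[(a)] For every fixed even set $V\subset\Lambda$, projected to $\TT_L$, we have $e_L(V)-e_L(\emptyset)\to E(V)$ as $L\to\infty$.
\item[(b)] There exist $\delta>0$ and $L_0$ such that $e_L(V)-e_L(\emptyset)\geq E_2+\delta$ for all $L\geq L_0$ and all non-empty vortex sets $V$ on $\TT_L$ other than second-neighbour pairs.
\end{itemize}
Consequently, for $L$ large the minimum in \eqref{def gap} is attained only by second-neighbour pairs, and
\[
\lim_{L\to\infty}\Delta_L=E_2=-\frac2\pi\int_0^\infty\log|Z(\omega)|\,d\omega.
\]
\end{theorem}

At inverse temperature $\beta$, the fermions in the field $u$ have partition function $\prod_m2\cosh(\beta s_m(u))$ (without the parity constraint). By the product formula for $\cosh$, the free energy cost of $V$ in the plane is
\[
E_\beta(V)=\frac1\beta\sum_{n=0}^\infty F_{(n+\frac12)\pi/\beta}(V).
\]

\begin{corollary}\label{cor: temperature}
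For every $\beta\in(0,\infty)$, the minimum of $E_\beta$ over non-empty even sets is attained, and each minimizer is an adjacent pair or a second-neighbour pair. The minimizers are the adjacent pairs if $\beta$ is small enough, and the second-neighbour pairs if $\beta$ is large enough.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm: sharp} uses reflections in walls of all three types. It therefore requires the three couplings to be equal, and we make no claim about the anisotropic model.
\end{remark}

\subsection{Outline of the rest of the paper}
In Section \ref{sec: walks}, we expand the determinants in closed walks and compare the torus with the plane. The reflection inequality is proved in Section \ref{sec: RP}, and Theorem \ref{thm: sharp} in Section \ref{sec: sharp}. Propositions \ref{prop: elliptic} and \ref{prop: numbers} are proved in Sections \ref{sec: elliptic} and \ref{sec: numbers}. These results are combined in Section \ref{sec: main}. Throughout, $c$ and $C$ denote positive absolute constants.

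\section{Expansion in closed walks}\label{sec: walks}
For two fields $u,w$ on $\TT_L$, we define
\[
\Phi_\omega(u;w)=\log D_\omega(w)-\log D_\omega(u).
\]
Since
\[
\log(\omega^2+s^2)=\log(\omega^2+9)-\sum_{n\geq1}\frac{(9-s^2)^n}{n(\omega^2+9)^n},\qquad|s|\leq3,
\]
we have
\begin{equation}\label{series}
\Phi_\omega(u;w)=\sum_{n\geq1}\frac{c_n(u;w)}{2n(\omega^2+9)^n},\qquad c_n(u;w)=\tr(9-H_u^2)^n-\tr(9-H_w^2)^n.
\end{equation}
For an even set $V$, with $u$ as in \eqref{def F}, we similarly set
\[
c_n(V)=\sum_a\big[(9-H_u^2)^n(a,a)-(9-H_0^2)^n(a,a)\big].
\]

\begin{lemma}\label{lem: local}
\begin{itemize}
\item[(a)] The number $c_n(V)$ depends only on $V$, is invariant under lattice symmetries, and
\[
F_\omega(V)=\sum_{n\geq1}\frac{c_n(V)}{2n(\omega^2+9)^n}.
\]
\item[(b)] As $\omega\to\infty$, uniformly in the even set $V$, in $L$, and in the fields $u,w$ on $\TT_L$ with $V(u)\neq\emptyset=V(w)$,
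\[
F_\omega(V)=|V|\big(4\omega^{-6}+\bigO(\omega^{-8})\big),\qquad\Phi_\omega(u;w)=|V(u)|\big(4\omega^{-6}+\bigO(\omega^{-8})\big).
\]
\item[(c)] Let $u_L$ be fields on $\TT_L$ with $|V(u_L)|\leq N$ for a fixed $N$. There are even sets $V_L\subset\Lambda$ that project bijectively onto $V(u_L)$, such that for all vortex-free fields $w_L$ and each $\omega>0$,
\[
\Phi_\omega(u_L;w_L)-F_\omega(V_L)\to0\qquad\text{as }L\to\infty.
\]
If $V(u_L)$ is the projection of a fixed set $V$, we can take $V_L=V$.
\end{itemize}
\end{lemma}

\begin{proof}
The entry $(9-H_u^2)^n(a,a)$ lies in $[0,9^n]$. It is a linear combination of the products of $u$ along closed walks from $a$ with at most $2n$ steps. For a contractible walk, this product is $-1$ raised to the sum of the winding numbers of the walk around the vortices. Hence, in the plane, and on $\TT_L$ if $n<L$, the entry depends only on the vortices within distance $Cn$ of $a$. This proves the first two claims of (a). It also shows that, for $w$ vortex-free,
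\begin{equation}\label{cn bound}
|c_n(V)|\leq Cn^29^n|V|,\qquad|c_n(u;w)|\leq Cn^29^n\max(1,|V(u)|).
\end{equation}
For $n\geq L$, the second bound holds simply because $\TT_L$ has $4L^2\leq4n^2$ sites.

Fix $V$ and $u$ as in \eqref{def F}. Let $w_L$ be vortex-free on $\TT_L$, in a gauge where it equals $1$ on a ball of radius $cL$ around the origin. Let $u_L$ be obtained from $w_L$ by changing the sign of the edges where $u=-1$. For each $n$, we have $c_n(u_L;w_L)=c_n(V)$ when $L$ is large. So by \eqref{series} and \eqref{cn bound}, $\Phi_\omega(u_L;w_L)$ converges to the series in (a). On the other hand,
\[
e^{-\Phi_\omega(u_L;w_L)}=\big|\det\big(I+(H_{w_L}+i\omega)^{-1}(H_{u_L}-H_{w_L})\big)\big|
\]
reduces to a determinant of fixed size. Its entries converge to those in \eqref{def F}, because $(s+i\omega)^{-1}$ is a uniform limit of polynomials on $[-3,3]$. This proves (a).

A closed walk with fewer than $6$ steps winds around no face. The only ones with $6$ steps that wind around a given face are the $12$ rooted and oriented traversals of its boundary. Thus $c_1=c_2=0$, and $c_3$ is $24$ times the number of vortices. Together with \eqref{cn bound}, this gives (b).

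For (c), we cut $\TT_L$ along two lines, parallel to $e$ and to $v_1$, that stay at distance at least $cL/(N+1)$ from all vortices. We place the resulting rectangle in the plane and let $V_L$ be the set of its vortices. If $V(u_L)$ is the projection of a fixed $V$, we use a rectangle centered at the origin. By the first paragraph of the proof, $c_n(u_L;w_L)=c_n(V_L)$ for each fixed $n$ and all large $L$. The claim follows from (a), \eqref{series} and \eqref{cn bound}.
\end{proof}

For two fields $u,w$ on $\TT_L$, let $\xi(s)=\#\{m:s_m(w)>s\}-\#\{m:s_m(u)>s\}$. Then
\begin{equation}\label{shift}
\sum_m\varphi(s_m(w))-\sum_m\varphi(s_m(u))=\int_0^3\xi(s)\varphi'(s)\,ds\qquad\text{for }\varphi\in C^1[0,3].
\end{equation}
We take $\varphi(s)=\log(\omega^2+s^2)$ and $\varphi(s)=s$, and use $\frac1\pi\int_0^\infty\frac{2s\,d\omega}{\omega^2+s^2}=1$. This gives
\begin{equation}\label{energy integral}
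\cE(u)-\cE(w)=\frac1\pi\int_0^\infty\Phi_\omega(u;w)\,d\omega.
\end{equation}

\begin{lemma}\label{lem: shift}
Let $V$ be the even set obtained by changing the sign of $\rho$ given edges. There is a function $\xi$ on $(0,3)$ with $|\xi|\leq\rho$ such that
\begin{equation}\label{xi rep}
F_\omega(V)=\int_0^3\frac{2s\,\xi(s)}{\omega^2+s^2}\,ds,\qquad E(V)=\int_0^3\xi(s)\,ds,\qquad|F_\omega(V)|\leq\frac{243\rho}{\omega^6}.
\end{equation}
Furthermore, let $w_L$ be vortex-free on $\TT_L$, and let $u_L$ be obtained from it by changing the sign of the same edges. Then $\cE(u_L)-\cE(w_L)\to E(V)$ and $s_1(u_L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The off-diagonal blocks of $H_{u_L}$ and $H_{w_L}$ differ by a matrix of rank at most $\rho$. By interlacing of singular values, the function $\xi_L$ in \eqref{shift} satisfies $|\xi_L|\leq\rho$. Let $\xi$ be a weak-$*$ limit point of $\xi_L$. Lemma \ref{lem: local} (c) gives the first formula in \eqref{xi rep}, and the second follows by integration in $\omega$. Since $\tr H_u^2$ and $\tr H_u^4$ do not depend on $u$, we have $\int s\xi\,ds=\int s^3\xi\,ds=0$. Therefore
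\[
|F_\omega(V)|=\bigg|\int_0^3\frac{2s^5\xi(s)}{\omega^4(\omega^2+s^2)}\,ds\bigg|\leq\frac{243\rho}{\omega^6}.
\]
We also have $|\Phi_\omega(u_L;w_L)|\leq\rho\log(1+9\omega^{-2})$, so the convergence of the energies follows from \eqref{energy integral} by dominated convergence.

Finally, $s_1(u_L)\leq s_{\rho+1}(w_L)$ by interlacing. By Fourier transform, the $s_m(w_L)$ are the values of $|1+e^{i\kappa_1}+e^{i\kappa_2}|$ on a grid of mesh $\bigO(L^{-1})$. This function has a zero, so $s_{\rho+1}(w_L)\to0$.
\end{proof}

\section{Reflection positivity}\label{sec: RP}

\subsection{The torus}
Fix $r\in\mathbb{Z}$. The reflection $\theta$ in $\{x_1=r\}$ acts on $\TT_L$. It fixes the two walls $x_1=r$ and $x_1=r+L$, and exchanges the two open halves $\TT^+=\{r<x_1<r+L\}$ and $\TT^-=\theta\TT^+$. The edges that cross these two walls are pairwise disjoint. They are of the form $\{a,\theta a\}$, with $a$ in a set $B$ of sites of $\TT^+$. The sites of $B$ along one wall all belong to one sublattice, and those along the other wall belong to the other.

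Given a field $u$, we first make a gauge transformation so that $u_{a,\theta a}=\Gamma_a$ for all $a\in B$. We then define $u^\pm$ as the $\theta$-invariant field that agrees with $u$ in $\TT^\pm$ and on the crossing edges. The boundary of a face centered on one of the two walls consists of two crossing edges, which have the same sign, and of two pairs of mirror edges. Such a face is not a vortex of $u^\pm$, and so
\begin{equation}\label{reflected vortices}
V(u^\pm)=(V(u)\cap\TT^\pm)\cup\theta(V(u)\cap\TT^\pm).
\end{equation}

\begin{lemma}\label{lem: RP}
For all $\omega>0$, we have $D_\omega(u)^2\leq D_\omega(u^+)D_\omega(u^-)$.
\end{lemma}

\begin{proof}
We identify $\TT^-$ with $\TT^+$ by $\theta$, and let $\Pi$ be the projection onto $\ell^2(B)$. Then
\[
H_u=\begin{pmatrix}h_+&\Gamma\Pi\\\Gamma\Pi&h_-\end{pmatrix},\qquad\text{with }\Gamma h_\pm\Gamma=-h_\pm.
\]
Let $G_\pm=\Pi(h_\pm+i\omega)^{-1}\Pi$, viewed as matrices on $\ell^2(B)$. We have $\Gamma G_-\Gamma=-G_-^*$, so taking a Schur complement gives
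\[
\det(H_u+i\omega)=\det(h_++i\omega)\det(h_-+i\omega)\det(I+G_+G_-^*).
\]
The same formula for $u^\pm$ gives $D_\omega(u^\pm)=|\det(h_\pm+i\omega)|^2\det(I+G_\pm G_\pm^*)$. Consider the rectangular matrices $M_\pm=(I\ \ G_\pm)$. By the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
\[
|\det M_+M_-^*|^2\leq\det(M_+M_+^*)\det(M_-M_-^*),
\]
and the claim follows.
\end{proof}

Between two consecutive walls of type $1$ there is a closed zigzag path, which we call a \emph{chain}. Let $\lambda(u)$ be the fraction of the $2L$ chains along which the product of $u$ is $+1$. Clearly
\begin{equation}\label{lambda}
\lambda(u^+)+\lambda(u^-)=2\lambda(u).
\end{equation}
For a vortex-free field, the product along a closed path depends only on its homology class. Such a field is determined up to gauge by its products along the classes $Le$ (the chains) and $Lv_1$. Let $w_\pm$ be the vortex-free field for which these products are $\pm1$ and $-1$, respectively.

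If $u$ is vortex-free, then $u^+$ is gauge equivalent to $w_+$ or to $w_-$. Indeed, choose $a,b\in B$ along different walls, join them by a path in $\TT^+$, and close it with its mirror image. This loop is in the class $\pm Lv_1$, and the product of $u^+$ along it is $\Gamma_a\Gamma_b=-1$.

\begin{lemma}\label{lem: Lieb}
For every field $u$ on $\TT_L$ and every $\omega>0$,
\[
\Psi_\omega(u):=\lambda(u)\Phi_\omega(u;w_+)+(1-\lambda(u))\Phi_\omega(u;w_-)\geq0.
\]
Moreover, with $\cE_L^0=\min\{\cE(w_+),\cE(w_-)\}$, we have
\begin{equation}\label{lower energy}
\cE(u)-\cE_L^0\geq\frac1\pi\int_0^\infty\Psi_\omega(u)\,d\omega.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem: RP} and \eqref{lambda}, $\Psi_\omega(u^+)+\Psi_\omega(u^-)\leq2\Psi_\omega(u)$. Hence if $u$ minimizes $\Psi_\omega$, so do $u^+$ and $u^-$. Among the minimizers, choose $u$ with the fewest vortices. If it had a vortex, we could place the wall $x_1=r$ through it. Then \eqref{reflected vortices} would give $|V(u^+)|+|V(u^-)|<2|V(u)|$, a contradiction. So $u$ is vortex-free, and the minimum is $\Psi_\omega(u^+)=\Psi_\omega(w_\pm)=0$. The bound \eqref{lower energy} follows from \eqref{energy integral}.
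\end{proof}

\subsection{The plane}
Given an even set $V$ and a wall $\{x_j=r\}$ with reflection $\theta$, we define
\[
V^\pm=U^\pm\cup\theta U^\pm,\qquad\text{where }U^\pm=\{x\in V:\pm(x_j-r)>0\}.
\]

\begin{proposition}\label{prop: plane}
For every even set $V$, every wall and every $\omega>0$,
\begin{equation}\label{RP plane}
F_\omega(V)\geq0\qquad\text{and}\qquad2F_\omega(V)\geq F_\omega(V^+)+F_\omega(V^-).
\end{equation}
\end{proposition}

\begin{proof}
Since $F_\omega$ is invariant under the rotations of the lattice, we may assume that $j=1$. Let $u_L$ be a field on $\TT_L$ whose vortex set is the projection of $V$. For $L$ large, $V(u_L^\pm)$ is the projection of $V^\pm$ by \eqref{reflected vortices}. We now let $L\to\infty$ in Lemmas \ref{lem: RP} and \ref{lem: Lieb}, using Lemma \ref{lem: local} (c).
\end{proof}

\section{Proof of Theorem \ref{thm: sharp}}\label{sec: sharp}

\subsection{Proof of \eqref{sharp}}
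Fix $\omega>0$. Let $\mathcal{C}$ be the family of non-empty even sets that are not adjacent pairs, and let
\[
M=\inf_{V\in\mathcal{C}}F_\omega(V).
\]
By \eqref{RP plane}, $0\leq M\leq F_2(\omega)$. We must show that $M\geq F_2(\omega)$.

We call $\max_{x\in V}x_j-\min_{x\in V}x_j$ the \emph{$j$-width} of $V$. If all three widths are at most $1$, then the elements of $V$ are pairwise adjacent, so $|V|\leq3$. Hence each $V\in\mathcal{C}$ has $j$-width at least $2$ for some $j$. Conversely, an even set with some width at least $2$ belongs to $\mathcal{C}$.

Suppose that $V$ has $j$-width at least $2$. Let $S$ be the set of elements of $V$ at which $x_j$ is minimal, and use the wall $\{x_j=r\}$ with $r=1+\min_{x\in V}x_j$. Then $V^-=S\cup(S+v_j)$. The set $V^+$ is non-empty and has $j$-width at least $2$, so it belongs to $\mathcal{C}$. By \eqref{RP plane},
\begin{equation}\label{peel}
2F_\omega(V)\geq F_\omega\big(S\cup(S+v_j)\big)+M.
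\end{equation}
We claim that
\begin{equation}\label{two rows}
2F_\omega\big(S\cup(S+v_j)\big)\geq F_2(\omega)+M.
\end{equation}
If $|S|=1$, then $S\cup(S+v_j)$ is a second-neighbour pair, and \eqref{two rows} holds because $M\leq F_2(\omega)$.

If $|S|\geq2$, choose $l\neq j$. The coordinate $x_l$ is injective on $S$, and translation by $v_j$ lowers it by $1$. Therefore $S\cup(S+v_j)$ has $l$-width at least $2$, and $x_l$ is minimal at exactly one of its elements, say $y$. We apply \eqref{peel} to this set, in the direction $l$. Since $\{y,y+v_l\}$ is a second-neighbour pair, we obtain \eqref{two rows}.

Combining \eqref{peel} and \eqref{two rows}, we get $4F_\omega(V)\geq F_2(\omega)+3M$ for all $V\in\mathcal{C}$. Taking the infimum over $V$ gives $4M\geq F_2(\omega)+3M$. Since $M$ is finite, this proves \eqref{sharp}.

\subsection{Proof of \eqref{strict}}
If $|V|\geq4$, Lemma \ref{lem: local} (b) gives $F_\omega(V)-F_2(\omega)\geq\omega^{-6}$ for all $\omega$ larger than an absolute constant. It remains to treat pairs $\{x,y\}$ with $d(x,y)\geq2$.

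Let $N_{2n}$ be the number of rooted and oriented closed walks with $2n$ steps whose winding number around a given face is odd. Let $N_{2n}(x,y)$ be the number of those whose winding numbers around $x$ and $y$ are both odd. Then $N_{2n}(x,y)\leq N_{2n}\leq Cn^29^n$. The product of the field along a closed walk is $-1$ when exactly one of the two winding numbers is odd. Expanding $\log(\omega^2+s^2)$ in powers of $s^2/\omega^2$ instead of as in \eqref{series}, we thus find
\begin{equation}\label{pair series}
F_\omega(\{x,y\})=2\sum_{n\geq1}\frac{(-1)^{n-1}}{n\,\omega^{2n}}\big(N_{2n}-N_{2n}(x,y)\big),\qquad\omega>3.
\end{equation}
If a closed walk winds around $x$ and $y$, then the segment $[x,y]$ lies in the interior of its convex hull. So the walk crosses each wall that meets $[x,y]$ at least twice. There are $\sum_j(|x_j-y_j|+1)=2d(x,y)+3$ such walls, and each step crosses exactly one wall. Hence
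\begin{equation}\label{min length}
N_{2n}(x,y)=0\qquad\text{if }2n<4d(x,y)+6.
\end{equation}
For $d(x,y)\geq2$, the first term of \eqref{pair series} that depends on the pair is therefore the one with $2n=14$. There are three cases.
\begin{itemize}
\item If $d(x,y)\geq3$, then $N_{14}(x,y)=0$.
\item If $\{x,y\}$ is a second-neighbour pair, then $x$ and $y$ have two common neighbours. With either of them, they form a union of three hexagons bounded by a cycle of length $14$. So $N_{14}(x,y)\geq56$.
\item Otherwise $x$, $\frac{x+y}2$ and $y$ are three consecutive faces on a wall. A walk counted by $N_{14}(x,y)$ crosses exactly twice each of the seven walls that meet $[x,y]$, and crosses no other wall. It is thus confined to the boundaries of these three hexagons. Its two crossings of the wall containing $[x,y]$ lie on opposite sides of this segment, so it runs once around their union. So $N_{14}(x,y)=28$.
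\end{itemize}
By \eqref{pair series}, in the first and third cases we have
\[
F_\omega(\{x,y\})-F_2(\omega)\geq\tfrac27(56-28)\,\omega^{-14}-C\omega^{-16}\qquad\text{for }\omega\geq4.
\]
This proves \eqref{strict}.

\section{Proof of Proposition \ref{prop: elliptic}}\label{sec: elliptic}

\subsection{Entries of the resolvent}
Let $a_1,a_2,a_3,a_4$ be consecutive sites on a hexagon, and let
\[
G=(H_0+i\omega)^{-1}=(H_0-i\omega)(H_0^2+t)^{-1}.
\]
Formulas of the following type are classical, see \cite{Horiguchi}. We include a derivation.

\begin{lemma}\label{lem: Green}
With $g,p,q$ as in \eqref{gpq}, we have
\[
G(a_1,a_1)=-i\omega g,\quad G(a_1,a_2)=p,\quad G(a_1,a_3)=\tfrac{i\omega}2(g-p),\quad G(a_1,a_4)=-q.
\]
Moreover, $q>0$ and $(t+9)^{-1}\leq g\leq t^{-1}$.
\end{lemma}

\begin{proof}
For the moment, define $g=(H_0^2+t)^{-1}(a_1,a_1)$ and $q=-G(a_1,a_4)$. The bounds on $g$ are then clear. By the symmetries of the lattice, the entries $(a_1,a_1)$ and $(a_2,a_1)$ of the identity $(H_0+i\omega)G=I$ read
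\[
3G(a_1,a_2)+tg=1,\qquad-i\omega g+2G(a_1,a_3)+i\omega G(a_1,a_2)=0.
\]
So it suffices to show that $g$ and $q$ are given by \eqref{gpq}, and that $q>0$.

Let $\delta_1,\delta_2,\delta_3$ be the three edge vectors at $a_1$, numbered so that $a_4-a_1=\delta_1+\delta_2-\delta_3$. In Fourier variables, we assign to them the phases $e^{i\kappa}$, $e^{-i\kappa}$ and $e^{i\chi}$. With $\mu=2\cos\kappa$, $z=\mu^2$ and $A=t+1+z$, we get
\[
g=\iint\frac{1}{A+2\mu\cos\chi}\,\frac{d\chi\,d\kappa}{4\pi^2},\qquad-q=\iint\frac{(\mu+e^{i\chi})e^{i\chi}}{A+2\mu\cos\chi}\,\frac{d\chi\,d\kappa}{4\pi^2},
\]
where both variables run over $[0,2\pi]$. Set $X=z+t-1$ and $S=\sqrt{A^2-4z}=\sqrt{X^2+4t}$. By residues, for $n\geq0$,
\[
\frac1{2\pi}\int_0^{2\pi}\frac{e^{in\chi}\,d\chi}{A+2\mu\cos\chi}=\frac{\eta^n}{S},\qquad\eta=\frac{S-A}{2\mu}.
\]
The average over $\kappa$ of a function $f$ of $z$ is $\langle f\rangle=\frac1\pi\int_0^4\frac{f(z)\,dz}{\sqrt{z(4-z)}}$. Thus $g=\langle S^{-1}\rangle$ is a period of the elliptic curve $Y^2=z(4-z)(X^2+4t)$, and $-q=\langle(\mu\eta+\eta^2)/S\rangle$. Using $(t+1)A-S^2=z(3-t-z)$, we compute
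\[
\frac{\mu\eta+\eta^2}{S}=-\frac1S+\frac{(t+1)(A-S)}{2zS}=-\frac{X}{2S}+\frac{S-t-1}{2z}.
\]
The function $(S-t-1)\sqrt{(4-z)/z}$ vanishes at $z=0$ and at $z=4$. Integrating its derivative gives $\langle(S-t-1)/z\rangle=\langle(4-z)X/(2S)\rangle$. Hence $q=\langle(z-2)X/(4S)\rangle$. We put $z=2+2\cos\phi$ and integrate by parts, using $\frac{d}{dz}\frac XS=\frac{4t}{S^3}$. This yields
\begin{equation}\label{g q integrals}
g=\frac1\pi\int_0^\pi\frac{d\phi}{S},\qquad q=\frac{4t}\pi\int_0^\pi\frac{\sin^2\phi}{S^3}\,d\phi>0.
\end{equation}
With $\tau=\tan\frac\phi2$, we have
\[
(1+\tau^2)^2S^2=(t+1)(t+9)+2(t^2+6t-3)\tau^2+(t+1)^2\tau^4.
\]
The substitution $\tau=\big(\frac{t+9}{t+1}\big)^{1/4}\tan\frac\psi2$ therefore gives
\[
\frac{d\phi}S=\frac{d\psi}{\sqrt{R(1-k^2\sin^2\psi)}},\qquad\frac{\sin\phi}S=\frac{\sin\psi}{\sqrt{R(1-k^2\sin^2\psi)}}.
\]
We insert this in \eqref{g q integrals}, and use
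\[
\int_0^{\pi/2}\frac{\sin^2\psi\,d\psi}{(1-k^2\sin^2\psi)^{3/2}}=\frac{\mathbf{E}(k)-(1-k^2)\mathbf{K}(k)}{k^2(1-k^2)},\qquad k^2(1-k^2)=\frac{16t}{R^2}.
\]
The result is \eqref{gpq}.
\end{proof}

\subsection{The two determinants}
Changing the sign of the edge $\{a_1,a_2\}$ creates an adjacent pair. On these two sites, $H_u-H_0$ is the matrix $J=\left(\begin{smallmatrix}0&-2\\-2&0\end{smallmatrix}\right)$. By Lemma \ref{lem: Green}, the determinant in \eqref{def F} is
\[
\det\begin{pmatrix}1-2p&2i\omega g\\2i\omega g&1-2p\end{pmatrix}=(1-2p)^2+4tg^2,
\]
which proves \eqref{F1}.

Changing the sign of both $\{a_1,a_2\}$ and $\{a_3,a_4\}$ creates a second-neighbour pair, see Figure \ref{fig: pairs}. The $4\times4$ matrices involved commute with the symmetry $a_n\leftrightarrow a_{5-n}$. On the subspace spanned by $a_1\pm a_4$ and $a_2\pm a_3$, the perturbation acts as $J$, and $G$ acts as
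\[
G^{\pm}=\begin{pmatrix}-i\omega g\mp q&p\pm\frac{i\omega}2(g-p)\\[2pt]p\pm\frac{i\omega}2(g-p)&-i\omega g\pm p\end{pmatrix}.
\]
We find $\det(I+G^-J)=Z(\omega)$ and $\det(I+G^+J)=\overline{Z(\omega)}$, which proves \eqref{F2}.

\section{Proof of Proposition \ref{prop: numbers}}\label{sec: numbers}
We use the trapezoidal rule in the variable $\log\omega$; see \cite{TW} for background on this rule. Let $h=\log3$. By the Poisson summation formula, for every $s>0$,
\[
\frac h\pi\sum_{n\in\mathbb{Z}}\frac{2s\,3^n}{9^n+s^2}=\frac h\pi\sum_{n\in\mathbb{Z}}\sech(nh-\log s)=1+2\sum_{m\geq1}\sech\Big(\frac{\pi^2m}h\Big)\cos\Big(\frac{2\pi m\log s}h\Big).
\]
This differs from $1$ by less than $5.1\times10^{-4}$. We multiply by $\xi(s)$ and integrate over $(0,3)$. The two pairs are obtained by changing $\rho=1$ and $\rho=2$ signs, so Lemma \ref{lem: shift} gives
\begin{equation}\label{quadrature}
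\bigg|E_\rho-\frac h\pi\sum_{n\in\mathbb{Z}}3^nF_\rho(3^n)\bigg|<0.0016\,\rho,\qquad\rho=1,2.
\end{equation}
All terms of these sums are non-negative by \eqref{RP plane}.

Next, we bound the tails for $\rho=2$. By Lemma \ref{lem: Green}, we have $0\leq p\leq\frac13$, $p\leq3g$ and $q>0$. Therefore
\[
\re Z=(1-2p)^2+t\big(4g^2-(g-p)^2\big)+4pq\geq\tfrac19,
\]
and $F_2\leq\log81$. Using also the last bound in \eqref{xi rep}, we obtain
\begin{equation}\label{tails}
\sum_{n\leq-6}3^nF_2(3^n)\leq\frac{\log81}{486}<0.0091,\qquad\sum_{n\geq2}3^nF_2(3^n)\leq486\sum_{n\geq2}3^{-5n}<0.0083.
\end{equation}
The seven remaining terms are evaluated from \eqref{gpq}--\eqref{F2}, for instance by the arithmetic-geometric mean iteration for $\mathbf{K}$ and $\mathbf{E}$. Each entry below is correct to within one unit in its last digit.
\[
\begin{array}{c|ccccccc}
\omega&3^{-5}&3^{-4}&3^{-3}&3^{-2}&3^{-1}&1&3\\\hline
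g&2.4228&2.0189&1.6146&1.2074&0.7878&0.3619&0.0865\\
q&0.2756&0.2755&0.2743&0.2669&0.2273&0.1073&0.0117\\
F_1&2.193&2.174&2.068&1.662&0.846&0.158&0.004\\
F_2&1.472&1.466&1.429&1.263&0.768&0.159&0.004
\end{array}
\]
Since $\sum_{n=-5}^13^n<4.5$, it follows that
\[
\sum_{n=-5}^13^nF_1(3^n)>0.744,\qquad0.639<\sum_{n=-5}^13^nF_2(3^n)<0.649.
\]
We have $0.3496<h/\pi<0.3498$. Hence, by \eqref{quadrature} and \eqref{tails},
\begin{align*}
E_1&>0.3496\times0.744-0.0016>0.25,\\
E_2&>0.3496\times0.639-0.0032>0.22,\\
E_2&<0.3498\times(0.649+0.0091+0.0083)+0.0032<0.24.
\end{align*}

\section{Proofs of Theorem \ref{thm: main} and Corollary \ref{cor: temperature}}\label{sec: main}

\subsection{Proof of Theorem \ref{thm: main}}
By Proposition \ref{prop: Kitaev} and \eqref{lower energy}, for every vortex set $V$ on $\TT_L$ there is a field $u$ with $V(u)=V$ and
\begin{equation}\label{eL lower}
e_L(V)-\cE_L^0\geq\frac1\pi\int_0^\infty\Psi_\omega(u)\,d\omega.
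\end{equation}
The integrand is non-negative by Lemma \ref{lem: Lieb}. It is a convex combination of $\Phi_\omega(u;w_+)$ and $\Phi_\omega(u;w_-)$, so parts (b) and (c) of Lemma \ref{lem: local} also hold for $\Psi_\omega$.

Let $V\subset\Lambda$ be a fixed even set. By \eqref{eL lower}, Lemma \ref{lem: local} (c) and Fatou's lemma,
\[
\liminf_{L\to\infty}\big(e_L(V)-\cE_L^0\big)\geq E(V).
\]
For the upper bound, let $w_L\in\{w_+,w_-\}$ satisfy $\cE(w_L)=\cE_L^0$, and let $u_L$ be as in Lemma \ref{lem: shift}. By that lemma and Proposition \ref{prop: Kitaev},
\[
e_L(V)-\cE_L^0\leq\cE(u_L)-\cE(w_L)+2s_1(u_L)\to E(V).
\]
So $e_L(V)-\cE_L^0\to E(V)$. In particular $e_L(\emptyset)-\cE_L^0\to0$, and (a) follows.

We turn to (b). Define
\[
\delta=\frac12\min\bigg\{E_1-E_2,\ \frac1\pi\int_{\omega_*}^\infty\omega^{-14}\,d\omega\bigg\},
\]
which is positive by Proposition \ref{prop: numbers}. Suppose that (b) fails. Then, along a sequence $L\to\infty$, there are fields $u_L$ whose vortex sets are neither empty nor second-neighbour pairs, and such that
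\begin{equation}\label{contradiction}
\limsup_{L\to\infty}\frac1\pi\int_0^\infty\Psi_\omega(u_L)\,d\omega\leq E_2+\delta.
\end{equation}
By Lemma \ref{lem: local} (b), $\Psi_\omega(u_L)\geq3|V(u_L)|\,\omega^{-6}$ for all $\omega\geq C$. Since $\Psi_\omega\geq0$, it follows from \eqref{contradiction} that $|V(u_L)|$ is bounded. Let $V_L\subset\Lambda$ be the sets given by Lemma \ref{lem: local} (c). They are non-empty and even, and they are not second-neighbour pairs. After passing to a subsequence, we may assume that either all of them are adjacent pairs, or none is.

In the first case, $\Psi_\omega(u_L)\to F_1(\omega)$ for each $\omega$. In the second case, Theorem \ref{thm: sharp} gives
\[
\liminf_{L\to\infty}\Psi_\omega(u_L)\geq F_2(\omega)+\omega^{-14}\mathbf{1}_{\omega\geq\omega_*}.
\]
In both cases, Fatou's lemma shows that the left-hand side of \eqref{contradiction} is at least $E_2+2\delta$. This contradiction proves (b).

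Up to translation, there are three second-neighbour pairs on $\TT_L$. The last statement of the theorem thus follows from (a), (b) and \eqref{F2}.

\subsection{Proof of Corollary \ref{cor: temperature}}
We sum \eqref{sharp} and \eqref{strict} over the frequencies $\omega_n=(n+\frac12)\pi/\beta$. This shows that a non-empty even set which is not one of the two pairs has a strictly larger free energy than a second-neighbour pair, which is the first claim.

By \eqref{xi rep}, $E_\beta(V)=\int_0^3\xi(s)\tanh(\beta s)\,ds$, and this tends to $E(V)$ as $\beta\to\infty$. Since $E_2<E_1$, the second-neighbour pairs are the minimizers for large $\beta$.

Finally, if $\{x,y\}$ is an adjacent pair, then $N_{10}(x,y)>0$, because the union of the two hexagons is bounded by a cycle of length $10$. By \eqref{pair series} and \eqref{min length},
\[
F_2(\omega)-F_1(\omega)=\tfrac25N_{10}(x,y)\,\omega^{-10}+\bigO(\omega^{-12})\qquad\text{as }\omega\to\infty.
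\]
For $\beta$ small enough, this difference is positive at every $\omega_n$, so the adjacent pairs are the minimizers.

\end{document}
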